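\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\expe}[1]{\mathbf{e}\!\left(#1\right)}
\newcommand{\wPhi}{\widehat\Phi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\He}{He}

\begin{document}

\title[Indefinite theta series with arbitrary kernels]{Indefinite theta series with arbitrary kernels and their modular completions}
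\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indefinite theta series are known to have modular completions when the sum is cut out by suitable products of sign functions. We determine all homogeneous kernels which have a completion, in every signature $(n_+,n_-)$ and every weight: they are those whose moments along a maximal time-like plane are polynomials. The completion is unique and explicit. For semi-algebraic cones the criterion is topological: apart from a parity condition, the boundary of the cone must be homologous to zero in certain slices of its complexification. In signature $(2,n-2)$, nonsingular walls are thereby governed by dividing real curves. In signature $(1,n-1)$, we classify the piecewise constant kernels with a completion in terms of hyperbolic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The theta series of an indefinite lattice converges only after a kernel $\Phi$ is inserted in the sum, and the kernel usually destroys modularity.\footnote{We follow the sign conventions of \cite{ABMP}. Holomorphic theta series converge on vectors of negative norm, called space-like. Vectors of positive norm are time-like.} For signature $(1,n-1)$ and a difference of two signs, Zwegers \cite{Zw} restored it by replacing $\Phi$ with a smooth kernel $\wPhi$ having the same behavior at infinity. Alexandrov, Banerjee, Manschot and Pioline \cite[Theorems 4.1 and 4.2]{ABMP} did the same in signature $(2,n-2)$ for a product of two such differences, assuming a list of inequalities on the four vectors involved.

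These results raise the question of which kernels have a modular completion. We answer it for every signature and every homogeneous kernel, with no assumption on the shape or regularity of the walls. Write the quadratic form as $Q=|u|^2-|v|^2$. The theta series of $\Phi$ converges exactly when $\Phi$ is supported in $\{Q\le0\}$. Theorem \ref{main} states that it then has a completion if and only if all the moments
\[
m_\beta(v)=\int\Phi(u,v)\,u^\beta\,\de u
\]
are polynomials in $v$, or equivalently if and only if the Fourier transform of $\Phi$ is supported in $\{Q\ge0\}$. The completion is unique, and is an explicit series in the $m_\beta$.

For sums over cones, this criterion becomes geometric. Theorem \ref{semialg} treats all semi-algebraic cones. Apart from a parity condition, a completion exists exactly when the boundary of the cone is homologous to zero in certain affine slices of its complexification. For a nonsingular wall, a condition on the normals and a single homology class decide the question (Theorem \ref{nonsing}). In signature $(2,n-2)$ this class vanishes only when a plane section of the wall is a dividing curve. In signature $(1,n-1)$ we list all piecewise constant kernels with a completion (Theorem \ref{lorentz}). They come from hyperbolic polynomials, and those of Zwegers correspond to degree one.

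Two points of scope should be stated. First, a completion means a theta series of Vign\'eras' form whose kernel tends to $\Phi$ at infinity, as in \cite{Zw,ABMP}; see Definition \ref{defcomp}. For curved walls we do not claim mock modularity of finite depth. Second, the completed series converges absolutely when the support of $\Phi$ avoids the light cone. When the support touches the light cone, our statements hold in the sense of distributions in the elliptic variables, and in $L^2$ whenever the holomorphic series converges in $L^2$.

\subsection{Indefinite theta series and polyhedral cones}

The hypotheses of \cite{ABMP} were weakened by Kudla \cite{Ku}, who identified the completion with an integral of the Kudla--Millson theta form. General signature was reached by Nazaroglu \cite{Na} for cubical cones, and by Westerholt-Raum \cite{WR} and Funke and Kudla \cite{FK2} for cubical and simplicial cones. The polygonal kernels proposed in \cite{ABMP2} were treated by Funke and Kudla \cite{FK3} and by Zhang \cite{Zh}, who also showed that, under a mild restriction on null vectors, their incidence conditions are necessary for convergence. Kernels which need not be polyhedral arise in \cite{FK1}, where the theta form is integrated against a compactly supported differential form. All these works construct completions for given families of kernels. We know of no earlier necessary and sufficient condition for a general kernel.

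\subsection{Analytic background}

Several classical ideas enter our proofs. The expansion in Hermite functions is the usual decomposition of the Weil representation into weights \cite{Vi}. The moment condition is modeled on Helgason's description of the range of the Radon transform \cite{He}. Conditions on a distribution and its Fourier transform governed by an indefinite form were studied by Demange \cite{De}. The homological conditions of \S\ref{sec_cones} are analogues of Petrovsky's criterion for lacunas of hyperbolic equations \cite{Pe,ABG}, and we use an argument of Browder \cite{Br} on polynomially convex sets. Recovering an algebraic hypersurface from its power sums, as in \S\ref{sec_app}, is familiar from the converse of Abel's theorem \cite{Wo}.

\subsection{Outline}

In \S\ref{sec_vig} we extend Vign\'eras' theorem to distributions and prove its converse. In \S\ref{sec_main} we prove the criterion and study the asymptotics of the completion. Semi-algebraic cones are the subject of \S\ref{sec_cones}. In \S\ref{sec_app} we treat Lorentzian signature and compute the completion for round cones.

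\section{Vign\'eras' theorem and its converse}\label{sec_vig}

This section fixes the notation and reduces modularity to a differential equation for the kernel.

\subsection{Vign\'eras' theorem}

Let $\Lambda$ be an even lattice\footnote{For odd lattices one inserts a characteristic vector as in \cite[\S2.1]{ABMP}. None of our criteria depends on the lattice.} of rank $n$, with bilinear form $B$ and quadratic form $Q(x)=B(x,x)$ of signature $(n_+,n_-)$, $n_\pm\ge1$. On $V=\Lambda\otimes\IR$ we choose coordinates $x=(u,v)\in\IR^{n_+}\times\IR^{n_-}$ with $Q=|u|^2-|v|^2$. We put $\Box=\Delta_u-\Delta_v$, $\expe{t}=e^{2\pi\I t}$ and
\[
\cF\Phi(y)=\int\Phi(x)\,\expe{-B(x,y)}\de x,\qquad y=(\eta,\xi).
\]
For $\mu\in\Lambda^*/\Lambda$, $\lambda\in\IZ$, $b,c\in V$ and $q=\expe{\tau}$, with $\tau=\tau_1+\I\tau_2$ in the upper half-plane, set
\begin{equation}\label{theta}
\vartheta_\mu[\Phi,\lambda](\tau,b,c)=\tau_2^{-\lambda/2}\sum_{k\in\Lambda+\mu}\Phi\big(\sqrt{2\tau_2}(k+b)\big)\,q^{-\frac12Q(k+b)}\,\expe{B(c,k+\tfrac12b)} .
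\end{equation}
If $\Phi$ is homogeneous of degree $\lambda$ under positive dilations, the terms are holomorphic in $\tau$.

We allow $\Phi$ to be a distribution, and write $f=e^{\pi Q/2}\Phi$. Up to an elementary factor, \eqref{theta} is a Fourier series in $c$. Its coefficients are the translates in $b$ of a rescaling of $f$, multiplied by $\expe{-\tau_1Q/2}$. Hence it converges as a distribution in $(b,c)$ exactly when $f\in\cS'(V)$, and in that case we call it \emph{convergent}. For each $\tau$ the sum depends continuously and injectively on $f$. It converges in $L^2_{\rm loc}$ exactly when $f\in L^2(V)$. It converges absolutely and locally uniformly, with all derivatives, when $f\in\cS(V)$.

\begin{lemma}\label{support}
Let $T$ be a homogeneous distribution on $V$ and $a\in\IR\setminus\{0\}$. Then $e^{aQ}T$ is tempered if and only if $T$ is supported in $\{aQ\le0\}$.
\end{lemma}

\begin{proof}
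Homogeneous distributions are tempered. If the support condition holds, then $e^{aQ}T=\chi(aQ)T$, where $\chi(s)$ is smooth, equals $e^s$ for $s\le1$ and vanishes for $s\ge2$. All derivatives of $\chi(aQ)$ have polynomial growth, so $e^{aQ}T$ is tempered. Conversely, let $T$ have degree $d$, and let $\varphi$ be a test function supported in $\{aQ>0\}$. Then
\[
t^{d+n}\langle T,\varphi\rangle=\langle e^{aQ}T,e^{-aQ}\varphi(\cdot/t)\rangle .
\]
If $e^{aQ}T$ is tempered, the right side is $O(e^{-\epsilon t^2})$ as $t\to\infty$ for some $\epsilon>0$. So $\langle T,\varphi\rangle=0$.
\end{proof}

For any kernel, a convergent series \eqref{theta} obeys the elliptic transformation laws and the law for $\tau\mapsto\tau+1$ of \cite[\S2.1]{ABMP}. We call it a \emph{Jacobi form of weight $\lambda+\frac n2$} if moreover
\begin{equation}\label{Slaw}
\vartheta_\mu[\Phi,\lambda](-1/\tau,c,-b)=\frac{\I^{\lambda+n_+}(-\I\tau)^{\lambda+\frac n2}}{\sqrt{|\Lambda^*/\Lambda|}}\sum_{\nu\in\Lambda^*/\Lambda}\expe{B(\mu,\nu)}\vartheta_\nu[\Phi,\lambda](\tau,b,c).
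\end{equation}

\begin{theorem}[\cite{Vi}; see {\cite[Theorem 2.1]{ABMP}}]\label{vig}
If $e^{\pi Q/2}\Phi\in\cS(V)$ and
\begin{equation}\label{vigeq}
\big(x\partial_x+\tfrac1{2\pi}\Box\big)\Phi=\lambda\Phi,
\end{equation}
then \eqref{Slaw} holds.
\end{theorem}

\subsection{Hermite expansion}

For a multi-index $\alpha$ let $\He_\alpha(v)=e^{-\Delta_v/4\pi}v^\alpha$. These polynomials are orthogonal for the weight $e^{-\pi|v|^2}$, with squared norm $\alpha!\,(2\pi)^{-|\alpha|}$. The kernel
\[
\phi_{\alpha\beta}(u,v)=e^{-\pi|u|^2}\He_\beta(u)\He_\alpha(v)=\He_\alpha(v)\,\big(-\tfrac1{2\pi}\partial_u\big)^\beta e^{-\pi|u|^2}
\]
solves \eqref{vigeq} with $\lambda=|\alpha|-|\beta|-n_+$, and the $e^{\pi Q/2}\phi_{\alpha\beta}$ are the Hermite functions on $V$. Recall that a tempered distribution is the sum in $\cS'$ of its Hermite series. Its normalized coefficients grow at most polynomially, and they decrease rapidly exactly when it lies in $\cS$ \cite[Theorems V.13 and V.14]{RS}.

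Thus every $\Phi$ with a convergent theta series has an expansion in the $\phi_{\alpha\beta}$. Let $\Phi^{(l)}$ be the sum of the terms with $|\alpha|-|\beta|-n_+=l$. Then $\Phi$ solves \eqref{vigeq} if and only if $\Phi=\Phi^{(\lambda)}$, and in general
\begin{equation}\label{weights}
\vartheta_\mu[\Phi,\lambda]=\sum_{l\in\IZ}\tau_2^{(l-\lambda)/2}\,\vartheta_\mu[\Phi^{(l)},l].
\end{equation}

\begin{proposition}\label{converse}
A convergent series $\vartheta_\mu[\Phi,\lambda]$ is a Jacobi form of weight $\lambda+\frac n2$ if and only if $\Phi$ solves \eqref{vigeq}.
\end{proposition}

\begin{proof}
By Theorem \ref{vig} for the $\phi_{\alpha\beta}$ and by continuity, $\vartheta_\mu[\Phi^{(l)},l]$ is a Jacobi form of weight $l+\frac n2$. Apply this to each term of \eqref{weights}. The left side of \eqref{Slaw} then equals its right side with $\Phi$ replaced by $\sum_l(\tau/|\tau|)^{l-\lambda}\Phi^{(l)}$. By injectivity, \eqref{Slaw} holds for all $\tau$ if and only if $\Phi^{(l)}=0$ for $l\ne\lambda$.
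\end{proof}

\section{Modular completions for arbitrary kernels}\label{sec_main}

We now characterize the kernels which have a completion, and then show that the completion has the familiar analytic properties when the support avoids the light cone.

\subsection{The criterion}

\begin{definition}\label{defcomp}
Let $\Phi$ be a homogeneous distribution of degree $\lambda\in\IZ$. A \emph{completion} of $\Phi$ is a distribution $\wPhi$ such that $\vartheta_\mu[\wPhi,\lambda]$ is a convergent Jacobi form of weight $\lambda+\frac n2$, and $t^{-\lambda}\wPhi(tx)\to\Phi(x)$ in $\cD'(V)$ as $t\to+\infty$.
\end{definition}

By Lemma \ref{support}, the theta series of such a $\Phi$ is convergent exactly when $\Phi$ is supported in $\{|u|\le|v|\}$. In that case $\Phi$ can be paired with $u^\beta\varphi(v)$ for $\varphi\in\cS(\IR^{n_-})$. Indeed, one may insert a cutoff $\chi_0(|u|^2/(1+|v|^2))$, where $\chi_0\in C_c^\infty(\IR)$ equals $1$ on $[0,2]$. This defines the moments $m_\beta(v)=\int\Phi(u,v)u^\beta\de u$. They are homogeneous distributions of degree
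\[
D_\beta=\lambda+n_++|\beta| .
\]

\begin{theorem}\label{main}
Let $\Phi$ be a homogeneous distribution of degree $\lambda\in\IZ$ supported in $\{Q\le0\}$. The following are equivalent:
\begin{enumerate}
\item[i)] $\Phi$ has a completion.
\item[ii)] $\cF\Phi$ is supported in $\{Q\ge0\}$.
\item[iii)] Every moment $m_\beta$ is a polynomial.
\item[iv)] Only the terms $l=\lambda,\lambda-2,\lambda-4,\dots$ occur in \eqref{weights}.
\end{enumerate}
When they hold, $\Phi(-x)=(-1)^{\lambda+n_+}\Phi(x)$. The completion is unique, it satisfies $\cF\wPhi=e^{-\pi Q}\cF\Phi$, and
\begin{equation}\label{series}
\wPhi=\Phi^{(\lambda)}=\sum_\beta\frac1{\beta!}\,\big(e^{-\Delta_v/4\pi}m_\beta\big)(v)\,(-\partial_u)^\beta e^{-\pi|u|^2}.
\end{equation}
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii). The family $T_t=t^{-\lambda}\wPhi(t\,\cdot)$, $t\ge1$, is bounded in $\cD'$. Hence $|\langle T_t,\varphi\rangle|\le C\|\varphi\|_{C^N}$ for $\varphi$ supported in the ball of radius $2$, with $C$ and $N$ independent of $t$. Split a Schwartz function dyadically into pieces $\varphi_j$ supported in the balls of radius $2^{j+1}$. The identity
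\[
\langle T_t,\varphi_j\rangle=2^{j(\lambda+n)}\langle T_{2^jt},\varphi_j(2^j\cdot)\rangle
\]
shows that the family is bounded in $\cS'$. So $\wPhi$ is tempered and $T_t\to\Phi$ in $\cS'$.

By Proposition \ref{converse}, $\wPhi$ solves \eqref{vigeq}. The Fourier transform of this equation is $(y\partial_y+2\pi Q+n+\lambda)\cF\wPhi=0$. It says that $G=e^{\pi Q}\cF\wPhi$ is homogeneous of degree $-n-\lambda$. Therefore $\cF T_t=e^{-\pi Q/t^2}G$, and letting $t\to\infty$ gives $G=\cF\Phi$. Thus $\cF\wPhi=e^{-\pi Q}\cF\Phi$, which proves uniqueness. Since $\cF\wPhi$ is tempered, Lemma \ref{support} gives ii).

ii) $\Rightarrow$ iii). Let $\varphi\in\cS(\IR^{n_-})$ have a Fourier transform with compact support not containing $0$. Let $\rho\in\cS(\IR^{n_+})$ have a compactly supported Fourier transform and satisfy $\rho(0)=1$. For small $\epsilon$, the Fourier transform of $u^\beta\rho(\epsilon u)\varphi(v)$ is supported in $\{|\eta|<|\xi|\}$, so $\Phi$ annihilates this function. After multiplication by the cutoff $\chi_0$, these functions converge in $\cS$ as $\epsilon\to0$. Hence $\langle m_\beta,\varphi\rangle=0$. The Fourier transform of $m_\beta$ is thus supported at the origin.

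iii) $\Rightarrow$ iv). The coefficient of $\phi_{\alpha\beta}$ in $\Phi$ is
\begin{equation}\label{coeff}
\frac{(2\pi)^{|\alpha|+|\beta|}}{\alpha!\,\beta!}\int\Big(\int\Phi(u,v)\He_\beta(u)\,\de u\Big)\He_\alpha(v)\,e^{-\pi|v|^2}\de v .
\end{equation}
The inner integral is $m_\beta$ plus a combination of the $m_{\beta'}$ with $|\beta'|=|\beta|-2,|\beta|-4,\dots$. It is therefore a polynomial whose homogeneous parts have degrees in $\{D_\beta,D_\beta-2,\dots\}$. By orthogonality, \eqref{coeff} vanishes unless $|\alpha|$ is one of these degrees, which is iv). For $|\alpha|=D_\beta$, it equals $(2\pi)^{|\beta|}/\beta!$ times the coefficient of $v^\alpha$ in $m_\beta$. This gives the series for $\Phi^{(\lambda)}$ in \eqref{series}. The parity of $\Phi$ follows from that of the $\phi_{\alpha\beta}$.

iv) $\Rightarrow$ i). Put $\Psi_j=\Phi^{(\lambda-2j)}$, so that $\Phi=\sum_{j\ge0}\Psi_j$. Equation \eqref{vigeq} for $\Psi_j$ reads
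\[
(x\partial_x-\lambda)\Psi_j=-2j\Psi_j-\tfrac1{2\pi}\Box\Psi_j ,
\]
and $\Box\Psi_j$ solves \eqref{vigeq} with parameter $\lambda-2j-2$. Comparing components in $(x\partial_x-\lambda)\Phi=0$, we find $\Box\Psi_j=-4\pi(j+1)\Psi_{j+1}$. For a test function $\varphi$, the numbers $\langle\Psi_j,\varphi\rangle$ decrease rapidly in $j$. So
\[
Y_s=\sum_{j\ge0}(1-s)^j\,\Psi_j,\qquad 0\le s\le1,
\]
is a smooth family of distributions with $Y_0=\Phi$ and $Y_1=\Psi_0$. It satisfies
\[
(x\partial_x-\lambda)Y_s=\sum_{j\ge0}(1-s)^j\big(-2j\Psi_j+2(j+1)\Psi_{j+1}\big)=-2s\,\partial_sY_s .
\]
Hence $t^{-\lambda}Y_1(tx)=Y_{1/t^2}(x)$ for $t\ge1$, and this tends to $\Phi$ as $t\to\infty$. By Proposition \ref{converse}, $\Psi_0=\Phi^{(\lambda)}$ is a completion.
\end{proof}

\begin{remark}
Since i) does not involve the splitting $x=(u,v)$, condition iii) holds for all splittings if it holds for one. The shadow kernel $\frac{\I}4(x\partial_x-\lambda)\wPhi=-\frac{\I}{8\pi}\Box\wPhi$ is the completion of $-\frac{\I}{8\pi}\Box\Phi$.
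\end{remark}

\begin{remark}
By \eqref{series}, $e^{\pi Q/2}\wPhi$ is an orthogonal projection of $e^{\pi Q/2}\Phi$. So the completed series converges in $L^2_{\rm loc}$ whenever the holomorphic one does. This applies to bounded kernels of degree $0$ whose support meets the hyperboloid $Q=-1$ in a set of finite invariant volume. The null vectors in the support need not be rational.
\end{remark}

\subsection{Kernels with space-like support}

\begin{theorem}\label{strict}
Suppose that $\Phi$ satisfies the conditions of Theorem \ref{main}, and that every nonzero vector in its support is space-like. Then:
\begin{enumerate}
\item[i)] $e^{\pi Q/2}\wPhi\in\cS(V)$, and \eqref{series} converges in $\cS(V)$ after multiplication by $e^{\pi Q/2}$. In particular $\vartheta_\mu[\wPhi,\lambda]$ converges absolutely to a smooth Jacobi form.
\item[ii)] If $\Phi$ is a continuous function near $x$, then $t^{-\lambda}\wPhi(tx)\to\Phi(x)$ as $t\to+\infty$.
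\item[iii)] If $\Phi$ equals a polynomial $P$ near $x$, then for some $\epsilon>0$
\[
\wPhi(tx)=(e^{\Box/4\pi}P)(tx)+O(e^{-\epsilon t^2}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The support lies in $\{|u|\le\kappa|v|\}$ for some $0<\kappa<1$. The kernel $\Phi'(u,v)=\kappa^{n_+}\Phi(\kappa u,v)$ is supported in $\{Q\le0\}$ and has moments $\kappa^{-|\beta|}m_\beta$, so Theorem \ref{main} applies to it.

i) By \eqref{series}, the Hermite coefficients of $e^{\pi Q/2}\wPhi$ are $\kappa^{|\beta|}$ times those of the tempered distribution $e^{\pi Q/2}\widehat{\Phi'}$. They vanish unless $|\alpha|=D_\beta$, so they decrease exponentially.

ii) Condition ii) of Theorem \ref{main} for $\Phi'$ says that $\cF\Phi$ is supported in $\{|\xi|\le\kappa|\eta|\}$. Fix $\kappa<\kappa_1<1$. Let $\chi(y)=\chi_1(|\xi|^2/(1+|\eta|^2))$, where $\chi_1$ is smooth, equals $1$ near $[0,\kappa^2]$ and vanishes on $[\kappa_1^2,\infty)$. Then $\wPhi=K*\Phi$, where $\cF K=\chi e^{-\pi Q}$ is a Schwartz function and $\int K=1$. Hence $t^{-\lambda}\wPhi(t\,\cdot)=t^nK(t\,\cdot)*\Phi$, and ii) follows.

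iii) The polynomial $P$ is homogeneous of degree $\lambda$. Put $T=\Phi-P$ and
\[
U_t(\sigma)=\big\langle\cF T,\ \chi(y)\,e^{-\pi(|\eta|^2+\sigma|\xi|^2)}\,\expe{tB(x,y)}\big\rangle .
\]
Fix $2<R<1+\kappa_1^{-2}$. On the disc $|\sigma-1|\le R$, this function is holomorphic and $O(t^N)$ for some $N$. For $|\sigma-1|\le\frac12$, it is the value at $tx$ of the convolution of $T$ with $\sigma^{-n_-/2}e^{-\pi(|u|^2+|v|^2/\sigma)}$. Since $T$ vanishes on a ball around $tx$ of radius proportional to $t$, this value is $O(e^{-\epsilon't^2})$. Hadamard's three circles theorem gives $U_t(-1)=O(e^{-\epsilon t^2})$, which is the claim.
\end{proof}

\begin{remark}
Let $\Phi$ be a linear combination of products $\prod_{C\in I}\sign B(C,x)$, where each finite set $I$ is a basis of a time-like subspace. The Fourier transform of such a product is supported in that subspace, so condition ii) of Theorem \ref{main} is automatic. The multiplier $e^{-\pi Q}$ turns the product into the generalized error function $E_{|I|}$ of \cite[\S6]{ABMP}. Thus convergence of the holomorphic series suffices for the usual completion to converge and be modular. In particular, \cite[Theorem 4.2]{ABMP} holds without its four inequalities on the projected vectors; compare \cite{FK3,Zh}.
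\end{remark}

\section{Theta series on semi-algebraic cones}\label{sec_cones}

In this section $H$ is a nonzero real homogeneous polynomial on $V$. The kernel $\Phi$ is real, locally constant on $\{H\ne0\}$, and supported in $\{Q\le0\}$, so $\lambda=0$. Up to a null set, every real combination of indicator functions of semi-algebraic cones in $\{Q\le0\}$ has this form. If $n_-=1$, Theorem \ref{main} shows that the parity condition $\Phi(-x)=(-1)^{n_+}\Phi(x)$ is necessary and sufficient. We therefore assume $n_-\ge2$. Homology is taken with real coefficients.

\subsection{A homological criterion}

Call a plane $E\subset\IR^{n_-}$ \emph{regular} if $H$ does not vanish identically on $\IR^{n_+}\oplus E$. For such a plane choose an orthonormal basis $e_1,e_2$, and put $v_\theta=\cos\theta\,e_1+\sin\theta\,e_2$. Define the affine hypersurface
\[
X_E=\Big\{(w,\zeta)\in\IC^{n_+}\times\IC:\ H\big(w,\tfrac{\zeta+1}2e_1+\tfrac{\zeta-1}{2\I}e_2\big)=0\Big\}.
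\]
Let $c_E$ be the image of $\IR^{n_+}\times(\IR/2\pi\IZ)$, weighted by $\Phi(u,v_\theta)$, under the map
\[
(u,\theta)\mapsto(w,\zeta)=(e^{\I\theta}u,e^{2\I\theta}).
\]
It is a compact semi-algebraic chain of dimension $n_++1$. At these points the argument of $H$ is $e^{\I\theta}(u,v_\theta)$, so $\partial c_E$ is a cycle in $X_E$. It is the boundary of the sliced cone, seen in a complex affine chart of projective space.

\begin{theorem}\label{semialg}
The kernel $\Phi$ has a completion if and only if $\Phi(-x)=(-1)^{n_+}\Phi(x)$ and
\[
[\partial c_E]=0\quad\text{in }H_{n_+}(X_E)
\]
for every regular plane $E$.
\end{theorem}

\begin{proof}
The parity is necessary by Theorem \ref{main}, so we assume it. The moment $m_\beta$ is then a real, locally bounded function with $m_\beta(-v)=(-1)^{D_\beta}m_\beta(v)$. By dominated convergence it is continuous on the set $\Omega$ of those $v$ for which $H(\cdot,v)\not\equiv0$.

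We first claim that $m_\beta$ is a polynomial if and only if its restriction to every regular plane is one, up to a null set. One direction is clear, since a regular plane lies in $\Omega$ up to finitely many lines. For the other, fix $h\in\IR^{n_-}$. For almost all $v$, the points $v+jh$ with $0\le j\le D_\beta+1$ lie in $\Omega$ and in a regular plane. So the difference of order $D_\beta+1$ of $m_\beta$ with step $h$ vanishes almost everywhere. Rescaling $h$, we get $(h\cdot\partial_v)^{D_\beta+1}m_\beta=0$ for all $h$, which proves the claim.

Now fix $E$. For $j\ge0$ a direct computation gives
\begin{equation}\label{periods}
\int_{c_E}w^\beta\zeta^j\,\de w_1\cdots\de w_{n_+}\,\de\zeta=2\I\int_0^{2\pi}m_\beta(v_\theta)\,e^{\I(D_\beta+2j+2)\theta}\,\de\theta .
\end{equation}
The function $m_\beta(v_\theta)$ is real and has only frequencies congruent to $D_\beta$ modulo $2$. So \eqref{periods} vanishes for all $j$ exactly when the only frequencies are $D_\beta,D_\beta-2,\dots,-D_\beta$, that is, when $m_\beta$ is a polynomial on $E$. By Theorem \ref{main}, it remains to show that $[\partial c_E]=0$ if and only if every polynomial holomorphic $(n_++1)$-form $\omega$ has zero integral over $c_E$.

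Suppose that $\partial c_E=\partial c'$ for a chain $c'$ in $X_E$, which we may take semi-algebraic. Since $\omega$ is exact, $\int_{c_E}\omega=\int_{c'}\omega$. The latter integral is zero because $X_E$ has complex dimension $n_+$.

Conversely, suppose that all these integrals vanish. Let $K$ be the intersection of $X_E$ with a closed ball containing $\partial c_E$. The compact set $K$ is semi-algebraic, so it is a retract of an open neighborhood. It is also polynomially convex, so this neighborhood contains an open polynomial polyhedron $U\supset K$. Every class in $H^{n_+}(U,\IC)$ is represented by a closed holomorphic form $\psi$. By the Oka--Weil theorem, $\psi$ is a uniform limit on $K$ of polynomial forms $\psi_i$. (For both facts see \cite[\S2.7]{Ho2}.) Hence
\[
\int_{\partial c_E}\psi=\lim_i\int_{c_E}\de\psi_i=0 .
\]
Thus $\partial c_E$ is homologous to zero in $U$. By the retraction, the same holds in $K\subset X_E$.
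\end{proof}

\subsection{Nonsingular walls}

Assume now that $n_\pm\ge2$, and that $H$ has degree $k$ and defines a nonsingular hypersurface in $\IC\IP^{n-1}$. Let $J$ be the union of the components of $\{x\in V\setminus\{0\}:H(x)=0\}$ across which $\Phi$ jumps. By Bertini's theorem we can choose the splitting so that $Y=\{H(u,0)=0\}\subset\IC\IP^{n_+-1}$ is nonsingular. For every $v\in\IC^{n_-}$, the hypersurface
\[
Y_v=\{(u:t):\ H(u,tv)=0\}\subset\IC\IP^{n_+}
\]
then meets the hyperplane $t=0$ transversally along $Y$. It is nonsingular for generic $v$, and we fix a real $v_0\neq0$ with this property. For real $v$, let $\gamma_v$ be the boundary of the chain in $\IR^{n_+}$ with multiplicities $\Phi(\cdot,v)$. It is a cycle in $Y_v\setminus Y$.

\begin{theorem}\label{nonsing}
Under these assumptions, $\Phi$ has a completion if and only if
\begin{enumerate}
\item[i)] the normal vector to $J$ is nowhere space-like, and
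\item[ii)] $[\gamma_{v_0}]=0$ in $H_{n_+-1}(Y_{v_0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i) and ii). Choose a polynomial form $\omega_\beta$ with $\de\omega_\beta=u^\beta\de u$, so that $m_\beta(v)=\int_{\gamma_v}\omega_\beta$. By i), $\partial_uH\ne0$ on $J$. Hence $J\to\IR^{n_-}\setminus\{0\}$ is a proper analytic submersion, and $m_\beta$ is real analytic on the connected set $\IR^{n_-}\setminus\{0\}$.

By ii) and the exact sequence
\[
H_{n_+-2}(Y)\to H_{n_+-1}(Y_{v_0}\setminus Y)\to H_{n_+-1}(Y_{v_0}),
\]
the cycle $\gamma_{v_0}$ is homologous in $Y_{v_0}\setminus Y$ to a tube over a cycle in $Y$. By transversality, thin tubes over this cycle form a continuous family of classes in the smooth part of $Y_v\setminus Y$, for all $v\in\IC^{n_-}$. The period of $\omega_\beta$ over them is an entire function of $v$. It equals $m_\beta$ for real $v$ near $v_0$, hence for all real $v\ne0$. Being homogeneous, it is a polynomial, and Theorem \ref{main} applies.

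Conversely, suppose that $\Phi$ has a completion. The normals to $J$ belong to the wave front set of $\Phi$. They therefore lie in the closed cone $\operatorname{supp}\cF\Phi$ \cite[Lemma 8.1.7]{Ho1}, and i) follows from Theorem \ref{main}.

For ii), let $\varepsilon$ be the jump of $\Phi$ across $H=0$. On $\{v\ne0\}$ put $T_{-1}=\Phi$ and $T_j=\varepsilon\,\delta^{(j)}(H)$ for $j\ge0$. Then $\partial_iT_{j-1}=(\partial_iH)\,T_j$ for every coordinate $x_i$. We claim that
\[
M_{j,P}(v)=\int P(u,v)\,T_j\,\de u
\]
is a polynomial on $\{v\ne0\}$ for every polynomial $P$. For $j=-1$ this is Theorem \ref{main}. If it holds for $j-1$, integration by parts proves it for $j$ whenever $P$ lies in the ideal generated by the $\partial_iH$. Since $H$ is nonsingular, this ideal contains $v_a^N$ for all $a$ and some $N$. So for any $P$, each $v_a^NM_{j,P}$ is a polynomial $p_a$. As $n_-\ge2$, the relations $v_b^Np_a=v_a^Np_b$ force $p_a=v_a^Np$ for a single polynomial $p$. Then $M_{j,P}=p$ on $\{v\ne0\}$, as claimed.

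For $P=u^\beta$, the polynomial $M_{j,P}$ is homogeneous of degree $|\beta|+n_+-(j+1)k$, so it vanishes when this number is negative. By Leray's residue formula, $M_{j,P}(v_0)$ is a nonzero multiple of the integral of $u^\beta\de u/H(u,v_0)^{j+1}$ over the tube around $\gamma_{v_0}$. The forms with $|\beta|+n_+<(j+1)k$ span the regular forms of top degree on the smooth affine variety $\IC\IP^{n_+}\setminus Y_{v_0}$. By Grothendieck's algebraic de Rham theorem \cite{Gr}, they span its cohomology in degree $n_+$. So the tube is homologous to zero there.

We conclude with the exact sequence
\[
H_{n_++1}(\IC\IP^{n_+})\to H_{n_+-1}(Y_{v_0})\to H_{n_+}(\IC\IP^{n_+}\setminus Y_{v_0}).
\]
For even $n_+$ it gives ii) at once. For odd $n_+\ge3$ it shows that $[\gamma_{v_0}]$ is a multiple of the class of a linear section of positive dimension. This multiple is zero, because $\gamma_{v_0}$ avoids the hyperplane $t=0$ and so pairs trivially with powers of the hyperplane class.
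\end{proof}

A nonsingular real plane curve is called \emph{dividing} if its real points disconnect its complex points. The real points then bound either half, which gives them their \emph{complex orientation} \cite{Ro}.

\begin{corollary}\label{dividing}
Let $n_+=2$ and $\Phi\ne0$ in Theorem \ref{nonsing}. Then $\Phi$ has a completion if and only if the normal to $J$ is nowhere space-like, the curve $Y_{v_0}$ is dividing, and $\gamma_{v_0}$ is a multiple of its real locus with the complex orientation.
\end{corollary}

\begin{proof}
Under condition i), $J$ fibers over $\IR^{n_-}\setminus\{0\}$, so $\gamma_{v_0}\ne0$. A cycle on the real locus bounds in $Y_{v_0}$ exactly when it is the boundary of a combination of components of $Y_{v_0}\setminus Y_{v_0}(\IR)$. There are two such components if the curve is dividing. Otherwise there is one, and its boundary is zero.
\end{proof}

\begin{remark}
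Let $n_+=2$, and let $H$ be a small generic perturbation of $\prod_{i=1}^r(|u|^2-\kappa_i^2|v|^2)$, with $0<\kappa_1<\dots<\kappa_r<1$. Its real zeros bound $r$ nested cones and have time-like normals. Projection from a point inside the innermost oval of $Y_{v_0}$ maps only real points to real points. Hence the curve is dividing, with all ovals oriented alike. A combination of the indicator functions of the $r$ cones therefore has a completion if and only if all its coefficients are equal. Before the perturbation, each cone has a completion of its own, by Proposition \ref{round} below.
\end{remark}

\section{Application: Lorentzian and round cones}\label{sec_app}

We end with two cases in which the answer is fully explicit.

\subsection{Lorentzian theta series}

Let $n_+=1$. Call a real homogeneous polynomial $H(u,v)$ \emph{hyperbolic for $Q$} if it has the form
\[
H(u,v)=\prod_{i=1}^{\deg H}\big(u-h_i(v)\big),\qquad h_i(v)\in\IR,\quad|h_i(v)|\le|v|,
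\]
for all real $v$. For such $H$ put $s_H(u,v)=\sum_i\sign(u-h_i(v))$. For example, let $L(v)$ be a real symmetric matrix depending linearly on $v$, with $\|L(v)\|\le|v|$. Then $H=\det(u-L(v))$ is hyperbolic for $Q$, and $s_H$ is the signature of $u-L(v)$. In the next theorem the walls are not assumed to be algebraic.

\begin{theorem}\label{lorentz}
Let $\Phi$ be a measurable function of degree $0$, supported in $\{Q\le0\}$ and taking finitely many real values. Assume that $\Phi(\cdot,v)$ is a step function for almost every $v$. Then $\Phi$ has a completion if and only if, almost everywhere,
\begin{equation}\label{hyp}
\Phi=\sum_jc_j\,s_{H_j},\qquad\sum_jc_j\deg H_j=0,
\end{equation}
for finitely many real constants $c_j$ and irreducible polynomials $H_j$ hyperbolic for $Q$.
\end{theorem}

\begin{proof}
If \eqref{hyp} holds, then $m_l$ is a combination of the $(l+1)$-th power sums of the roots of the $H_j$. These are polynomials in $v$, so Theorem \ref{main} applies.

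Conversely, let all moments be polynomials. For almost every $v$ write $\partial_u\Phi(\cdot,v)=2\sum_ia_i\delta_{h_i}$, with distinct $h_i\in[-|v|,|v|]$. The $a_i\ne0$ lie in a finite set independent of $v$. For large $z$,
\[
R(z,v):=\sum_i\frac{a_i}{z-h_i}=\sum_{l\ge0}p_l(v)\,z^{-l-1},\qquad p_0=0,\quad p_l=-\tfrac l2\,m_{l-1}.
\]
For some $N$, there are at most $N$ jumps for all $v$ in a set of positive measure. The minors of size $N+1$ of the Hankel matrix $(p_{l+l'})$ vanish on this set, hence identically. By Kronecker's criterion, $R$ is a rational function of $z$ over $\IR(v)$. Its Taylor coefficients at infinity lie in the factorial ring $\IR[v]$. By Fatou's lemma on rational series \cite[Chapter 7]{BR}, $R=P/H$ with coprime $P,H\in\IR[v][z]$ and $H$ monic in $z$. Since $R$ is homogeneous and this representation is unique, $H$ is homogeneous.

For almost every $v$ the specializations of $P$ and $H$ are coprime, so the roots of $H(\cdot,v)$ are the $h_i$ and are simple. By continuity $H$ is hyperbolic for $Q$, and it is a product of distinct irreducible factors $H_j$ with the same property.

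The residues $P/\partial_zH$ take finitely many values. So for each $j$ there is a constant $c_j$ such that $H_j$ and $P-c_j\partial_zH$ have a common root for a set of $v$ of positive measure. Their resultant vanishes identically, and $H_j$ divides $P-c_j\partial_zH$. Thus the residue is $c_j$ at every root of $H_j$, and $R=\sum_jc_j\,\partial_zH_j/H_j$. Together with $p_0=0$, this gives \eqref{hyp}.
\end{proof}

\begin{remark}
Zwegers' kernels are those with two linear polynomials $H_j$. The simplest new one comes from $u^2-\kappa^2|v|^2$ and $u$, where $0<\kappa<1$ and $n_-\geq2$. It equals $\sign(u)$ on the cone $|u|<\kappa|v|$ and zero elsewhere.
\end{remark}

\subsection{Round cones}

We return to arbitrary signature.

\begin{proposition}\label{round}
Let $0<\kappa<1$. The indicator function $\Phi$ of the cone $|u|<\kappa|v|$ has a completion if and only if $n_+$ is even. In that case
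\begin{equation}\label{contour}
\wPhi(u,v)=\frac1{2\pi\I}\oint_{|s|=1/\kappa}\frac{\exp\Big(-\frac{\pi s}{1+s}|u|^2+\frac{\pi\kappa^2s}{1+\kappa^2s}|v|^2\Big)}{(1+s)^{n_+/2}\,(1+\kappa^2s)^{n_-/2}}\,\frac{\de s}s .
\end{equation}
\end{proposition}

\begin{proof}
The moments of odd order vanish. Those of even order are multiples of $|v|^{n_++|\beta|}$, and $m_0\ne0$. This gives the first claim. Let $n_+=2h$. Integration over a ball gives
\[
\sum_{|\beta|=2j}\frac{m_\beta(v)}{\beta!}(-\partial_u)^\beta=\frac{(\pi\kappa^2|v|^2)^{j+h}}{(j+h)!}\,\frac{(\Delta_u/4\pi)^j}{j!}.
\]
So \eqref{series} is the constant term in $s$ of $s^{-h}$ times the product of the two series
\begin{align*}
e^{\Delta_u/(4\pi s)}e^{-\pi|u|^2}&=(1+1/s)^{-h}\,e^{-\frac{\pi s}{1+s}|u|^2},&&|s|>1,\\
e^{-\Delta_v/4\pi}e^{\pi\kappa^2s|v|^2}&=(1+\kappa^2s)^{-n_-/2}\,e^{\frac{\pi\kappa^2s}{1+\kappa^2s}|v|^2},&&|s|<\kappa^{-2}.
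\end{align*}
Both converge on the circle $|s|=1/\kappa$, which proves \eqref{contour}.
\end{proof}

\begin{remark}
Take $Q/2$ to be a sum of two squares minus a sum of $n-2$ squares, and let $\kappa^2$ be irrational. Let $r_d(m)$ count the representations of $m$ as a sum of $d$ squares. At $\mu=b=c=0$, Theorem \ref{strict} and \eqref{contour} complete the series
\[
1-(1-\kappa^2)^{1-\frac n2}+\sum_{0\le l<\kappa^2m}r_2(l)\,r_{n-2}(m)\,q^{m-l}
\]
to a component of a smooth vector-valued modular form of weight $\frac n2$. The constant term is $\wPhi(0)$. Every other Fourier coefficient of the completion is a function of $\tau_2$ whose terms tend to those of this series with exponential accuracy.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABMP} S. Alexandrov, S. Banerjee, J. Manschot and B. Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. 24 (2018); arXiv:1606.05495.

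\bibitem{ABMP2} S. Alexandrov, S. Banerjee, J. Manschot and B. Pioline, \emph{Multiple D3-instantons and mock modular forms II}, Comm. Math. Phys. 359 (2018); arXiv:1702.05497.

\bibitem{ABG} M. F. Atiyah, R. Bott and L. G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I, II}, Acta Math. 124 (1970) and 131 (1973).

\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge Univ. Press, 2011.

\bibitem{Br} A. Browder, \emph{Cohomology of maximal ideal spaces}, Bull. Amer. Math. Soc. 67 (1961).

\bibitem{De} B. Demange, \emph{Uncertainty principles associated to non-degenerate quadratic forms}, M\'em. Soc. Math. France 119 (2009).

\bibitem{FK1} J. Funke and S. Kudla, \emph{Mock modular forms and geometric theta functions for indefinite quadratic forms}, J. Phys. A 50 (2017).

\bibitem{FK2} J. Funke and S. Kudla, \emph{On some incomplete theta integrals}, Compos. Math. 155 (2019); arXiv:1708.02969.

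\bibitem{FK3} J. Funke and S. Kudla, \emph{The case of an $N$-gon}, arXiv:2109.10979.

\bibitem{Gr} A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966).

\bibitem{He} S. Helgason, \emph{The Radon transform on Euclidean spaces, compact two-point homogeneous spaces and Grassmann manifolds}, Acta Math. 113 (1965).

\bibitem{Ho1} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Ho2} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ku} S. Kudla, \emph{Theta integrals and generalized error functions}, Manuscripta Math. 155 (2018); arXiv:1608.03534.

\bibitem{Na} C. Nazaroglu, \emph{$r$-tuple error functions and indefinite theta series of higher-depth}, Commun. Number Theory Phys. 12 (2018).

\bibitem{Pe} I. G. Petrovsky, \emph{On the diffusion of waves and the lacunas for hyperbolic equations}, Mat. Sbornik 17 (1945).

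\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I}, Academic Press, 1980.

\bibitem{Ro} V. A. Rokhlin, \emph{Complex topological characteristics of real algebraic curves}, Russian Math. Surveys 33 (1978).

\bibitem{Vi} M.-F. Vign\'eras, \emph{S\'eries th\^eta des formes quadratiques ind\'efinies}, Lecture Notes in Math. 627, Springer, 1977.

\bibitem{WR} M. Westerholt-Raum, \emph{Indefinite theta series on cones}, arXiv:1608.08874.

\bibitem{Wo} J. A. Wood, \emph{A simple criterion for local hypersurfaces to be algebraic}, Duke Math. J. 51 (1984).

\bibitem{Zh} X. Zhang, \emph{On the convergence of certain indefinite theta series}, arXiv:2302.14761.

\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht, 2002.

\end{thebibliography}

\end{document}
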